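\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\ddt}{\tfrac{d}{dt}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal contraction of the unitary group]{The unitary group of a $\mathrm{II}_1$ factor is contractible with optimal modulus $\delta\sqrt{\log(1/\delta)}$}
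\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the unitary group of every SOT-separable $\mathrm{II}_1$ factor $M$ has a contraction whose modulus of continuity in the $2$-norm is $O(\delta\sqrt{\log(1/\delta)})$, with a universal constant. In fact, it is a retract of $L^2(M)$ with this modulus. We also prove a matching lower bound for every contraction and at every scale. In particular, the unitary group is H\"older contractible with every exponent less than $1$, but never Lipschitz contractible. The construction takes the polar part of a perturbation by free circular elements, which are moved into $M$ one at a time by Popa's asymptotic freeness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Once a metric space is known to be contractible, one can ask how regular a contraction can be. For the unit sphere of an infinite-dimensional normed space, Benyamini and Sternfeld \cite{BS} found a Lipschitz contraction. This paper answers the question for the unitary group $U(M)$ of a $\mathrm{II}_1$ factor, where the strong operator topology (SOT) is given by the norm $\norm{x}_2=\tau(x^*x)^{1/2}$.

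The unitary group of $\ell^2$ is contractible in the SOT by Dixmier and Douady \cite{DD} and in operator norm by Kuiper \cite{Kuiper}. For a $\mathrm{II}_1$ factor, a real-valued winding number prevents contractibility in operator norm \cite{ASS}. Popa and Takesaki \cite{PT} proved SOT-contractibility for a class of $\mathrm{II}_1$ factors that includes the McDuff factors, and Ozawa \cite{Ozawa} gave further examples. Jekel \cite{Jekel} then proved it for all SOT-separable $\mathrm{II}_1$ factors. Related methods give continuous comparison of projections \cite{FV,JRW}.

These results do not provide a modulus of continuity. The homotopy of Popa and Takesaki is Lipschitz in the unitary at each fixed time, but comes with no uniform estimate in time. In Jekel's homotopy, the rate at which $u$ approaches $1$ depends on the position of $u$ relative to a chosen dense sequence. We find the best possible joint modulus, up to a universal constant. It is
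\[
\omega(\delta)=\delta\sqrt{\log(e+\delta^{-2})},\qquad \omega(0)=0.
\]

\begin{main}\label{thm: upper}
There is a universal constant $C$ such that, for every SOT-separable $\mathrm{II}_1$ factor $M$, there is a map $R:L^2(M)\to U(M)$ that fixes $U(M)$ pointwise and satisfies
\[
\norm{R(x)-R(x')}_2\le C\omega(\norm{x-x'}_2)\qquad\text{for all }x,x'\in L^2(M).
\]
Consequently, $h(t,u)=R((1-t)u+t1)$, $t\in[0,1]$, is a contraction of $U(M)$ to $1$ with
\[
\norm{h(t,u)-h(t',u')}_2\le 2C\omega\bigl(|t-t'|+\norm{u-u'}_2\bigr).
\]
\end{main}

Even the circle of scalar unitaries cannot be contracted with a better modulus.

\begin{main}\label{thm: lower}
There is a universal constant $c>0$ with the following property. Let $(M,\tau)$ be any tracial von Neumann algebra, and let $h:[0,1]\times S^1\to U(M)$ be a map such that $h(0,\zeta)=\zeta1$ and $h(1,\cdot)$ is constant. Put
\[
m_p(\delta)=\sup\{\norm{h(t,\zeta)-h(t',\zeta')}_p:|t-t'|+|\zeta-\zeta'|\le\delta\}.
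\]
Then for all $0<\delta\le1$ we have $m_2(\delta)\ge c\,\omega(\delta)$, and $m_p(\delta)\ge c\,\delta^{2/p}$ for $2<p<\infty$.
\end{main}

We take from \cite{Jekel} the strategy of regularizing by a free element and returning to $M$ through Popa's theorem \cite{Popa}. The proof of Theorem \ref{thm: upper} has three stages. First, we expand $x$ in an orthonormal basis and cut off a tail whose size is comparable to $\dist(x,U(M))$. A cutoff level that depends on the input was also used by Peng, Xie and Yang \cite{PXY} to retract uniformly onto the projections of $L^\infty[0,1]$. Second, we use the sizes of the tail coefficients as the coefficients of a free circular perturbation. An exact formula then shows that each dyadic range of small singular values contributes a bounded amount to the squared speed of the polar part. Third, we replace the circular elements by elements of $M$, one at a time as in Lindeberg's method. The circular elements that have not yet been replaced make the estimates stable at all scales simultaneously, so the entire replacement costs only a factor of $2$.

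Theorem \ref{thm: lower} uses a discrete form of the winding number of \cite{ASS,dlHS}. Its logarithm is analogous to the logarithmic energy of a Ginzburg--Landau vortex \cite{BBH}.

Because $C$ is universal, Theorem \ref{thm: upper} passes to direct integrals. Let $(M,\tau)=\int^\oplus(M_\xi,\tau_\xi)\,d\mu(\xi)$ be an SOT-separable tracial algebra of type $\mathrm{II}_1$, decomposed into factors. Choose a countable set $S\subseteq M$, dense in $L^2(M)$, with $S\cap U(M)$ dense in $U(M)$. For almost every $\xi$, Theorem \ref{thm: upper} gives unitaries $(u_{x,\xi})_{x\in S}$ in $M_\xi$ such that
\[
\norm{u_{x,\xi}-u_{x',\xi}}_2\le C\omega(\norm{x_\xi-x'_\xi}_2),\qquad u_{x,\xi}=x_\xi\ \text{ if }x\in U(M).
\]
These are countably many Borel conditions, so by measurable selection \cite[Appendix]{Takesaki} the $u_{x,\xi}$ can be chosen to form unitaries $u_x\in M$. The function $s\mapsto\omega(\sqrt s)^2=s\log(e+1/s)$ is concave, so Jensen's inequality gives $\norm{u_x-u_{x'}}_2\le C\omega(\norm{x-x'}_2)$. Hence $x\mapsto u_x$ extends to the required retraction. The theorem also passes to tracial ultraproducts, by setting $R([x_i])=[R_i(x_i)]$ and extending by uniform continuity. Finally, unitaries satisfy $\norm{u-u'}_2\le\norm{u-u'}_p\le2\norm{u-u'}_2^{2/p}$ for $p\ge2$. Together with Theorem \ref{thm: lower}, this proves the next statement.

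\begin{main}\label{thm: general}
Theorem \ref{thm: upper} holds, with the same constant, for every SOT-separable tracial von Neumann algebra of type $\mathrm{II}_1$ and for every tracial ultraproduct of such algebras. For these algebras and $2\le p<\infty$, the metric space $(U(M),\norm{\cdot}_p)$ has an $\alpha$-H\"older contraction if $0<\alpha<2/p$, and has none if $\alpha>2/p$. For $p=2$ it has no Lipschitz contraction.
\end{main}

We do not decide whether Theorem \ref{thm: upper} holds for every nonseparable factor, or whether the exponent $2/p$ is attained when $p>2$.

\section{Preliminaries}

A tracial von Neumann algebra $(N,\tau)$ carries a fixed faithful normal tracial state. We use \cite{Takesaki} and \cite{VDN} as references for von Neumann algebras and free probability. The notation $A\lesssim B$ means $A\le CB$ with a universal constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. A dot denotes a derivative along a path.

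For $Y\in N$, put
\[
\hat Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}\in M_2(N).
\]
With the normalized trace, $\norm{\hat Y}_2=\norm{Y}_2$. If $f$ is a real odd continuous function and $Y=u|Y|$ is the polar decomposition, we write $f\ang Y=uf(|Y|)$. Then $\widehat{f\ang Y}=f(\hat Y)$.

We write $f[s,s']=(f(s)-f(s'))/(s-s')$, with $f[s,s]=f'(s)$. For self-adjoint $X$ and $H$, let $\nu_{X,H}$ be the joint spectral measure of left and right multiplication by $X$ at the vector $H\in L^2$. Thus $\int f_1(s)f_2(s')\,d\nu_{X,H}=\tau(f_1(X)Hf_2(X)H)$. The following standard fact is Duhamel's formula when $f(s)=e^{i\lambda s}$, and follows in general by Fourier inversion.

\begin{fact}\label{fact: calculus}
If $f:\R\to\C$ is smooth, then $X\mapsto f(X)$ is $C^1$ in operator norm on self-adjoint elements, and
\[
\norm{\ddt f(X)}_2^2=\int|f[s,s']|^2\,d\nu_{X,\dot X}(s,s').
\]
In particular, $\norm{f(X)-f(X')}_2\le\sup|f'|\,\norm{X-X'}_2$, where the supremum is over an interval containing both spectra. If $f$ also depends smoothly on a real parameter $r$, then $f(X,r)$ is jointly $C^1$, and $\norm{\ddt f(X,r)}_2\le\sup_{|s|\le\norm X}|\nabla f(s,r)|\,(\norm{\dot X}_2+|\dot r|)$.
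\end{fact}

Circular elements are normalized by $\norm{\bc}_2=1$, so $\norm{\bc}=2$. For a free circular family $(\bc_n)_{n\ge1}$ and $b\in\ell^2$, we write $\bc(b)=\sum_n b_n\bc_n$. This is $\norm b$ times a circular element, and the joint $*$-distribution of $\bc(b)$ and $\bc(b')$ depends only, and continuously, on the Gram matrix of $b$ and $b'$.

\begin{fact}\label{fact: circular}
If $\bc$ is circular and free from $N$, then for $a,a'\in N$,
\[
\norm{a\bc a'}_2=\norm a_2\norm{a'}_2,\qquad \norm{a\bc a'}\le\norm a_2\norm{a'}+\norm a\norm{a'}_2.
\]
\end{fact}

\begin{proof}
The equality is immediate from freeness. In the Fock space model \cite{Shl}, we have $\bc=\ell_1+\ell_2^*$ with $\ell_i^*x\ell_j=\delta_{ij}\tau(x)$ for $x\in N$. So $\norm{a\ell_1}=\norm a_2$ and $\norm{\ell_2^*a'}=\norm{a'}_2$, which gives the inequality.
\end{proof}

For $Y,H\in N$ and $\eta>0$, define
\begin{align*}
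L_\eta(Y)&=\tau\bigl(\log(Y^*Y+\eta^2)\bigr),\\
\rho_\eta(Y)&=\eta\,\tau\bigl((Y^*Y+\eta^2)^{-1}\bigr),\\
g_\eta(Y,H)&=\eta^2\,\tau\bigl(H^*(YY^*+\eta^2)^{-1}H(Y^*Y+\eta^2)^{-1}\bigr).
\end{align*}
The number $\rho_\eta$ measures the density of singular values at scale $\eta$, and $g_\eta$ measures how strongly $H$ acts on the corresponding spectral subspaces. Direct differentiation, with $\zeta$ a complex variable, gives
\begin{equation}\label{eq: Levi}
\partial_\eta L_\eta(Y)=2\rho_\eta(Y),\qquad \partial_\zeta\partial_{\bar\zeta}L_\eta(Y+\zeta H)|_{\zeta=0}=g_\eta(Y,H).
\end{equation}
Also, for fixed $\eta$,
\begin{equation}\label{eq: g}
g_\eta(Y,\dot Y)=\int\frac{\eta^2}{(s^2+\eta^2)(s'^2+\eta^2)}\,d\nu_{X,\dot X}=\eta^2\norm{\ddt(X-i\eta)^{-1}}_2^2,\qquad X=\hat Y.
\end{equation}

The effect of a circular perturbation on $L_\eta$ and $\rho_\eta$ is known; see Zhong \cite[\S3]{Zhong}. We recall the derivation.

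\begin{fact}\label{fact: subordination}
Let $\bc$ be circular and free from $W$, and let $v,\eta>0$. Let $w$ be the unique positive solution of
\begin{equation}\label{eq: w}
\frac\eta w+v\,\tau\bigl((W^*W+w^2)^{-1}\bigr)=1.
\end{equation}
Then
\[
\rho_\eta(W+\sqrt v\,\bc)=\rho_w(W)=\frac{w-\eta}v,\qquad L_\eta(W+\sqrt v\,\bc)=L_w(W)-\frac{(w-\eta)^2}v.
\]
\end{fact}

\begin{proof}
The left side of \eqref{eq: w} decreases strictly from $\infty$ to $0$. Put $Y=W+\sqrt v\,\bc$. Left multiplication by a free Haar unitary does not change $|Y|$ and makes the two summands free and $R$-diagonal. By \cite[Proposition 3.5]{HL}, the law of $\hat Y$ is therefore the free additive convolution of the law of $\hat W$ with the semicircle law of variance $v$. The Cauchy transforms then satisfy $G_{\hat Y}(z)=G_{\hat W}(z-vG_{\hat Y}(z))$ \cite{Biane}. Since $G_{\hat Y}(i\eta)=-i\rho_\eta(Y)$, this gives the first formula. The two sides of the second formula have the same derivative in $\eta$, and both equal $2\log\eta+o(1)$ as $\eta\to\infty$.
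\end{proof}

Our last ingredient is the theorem of Popa that was also used in \cite{Jekel}.

\begin{thm}[Popa \cite{Popa}]\label{thm: Popa}
If $M$ is an SOT-separable $\mathrm{II}_1$ factor and $\cU$ is a free ultrafilter on $\N$, then the ultrapower $M^\cU$ contains a Haar unitary that is free from $M$.
\end{thm}

\begin{fact}\label{fact: sequence}
For such $M$, there are $c^{(j)}\in M$ with $\norm{c^{(j)}}\le2$ such that, for every finite tuple $x$ from $M$, the tuples $(x,c^{(j)})$ converge in $*$-distribution to $(x,\bc)$, where $\bc$ is circular and free from $M$.
\end{fact}

\begin{proof}
Let $u$ be the Haar unitary of Theorem \ref{thm: Popa} and let $s\in M$ be a standard semicircular element. The algebras $M$, $uMu^{-1}$ and $u^2Mu^{-2}$ are free, so $\bc=(usu^{-1}+iu^2su^{-2})/\sqrt2$ is circular and free from $M$. Represent $\bc$ by a sequence bounded by $2$, and use separability to extract a subsequence along which all mixed moments converge to those of $\bc$.
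\end{proof}

\section{Proof of the main theorem}

Fix an SOT-separable $\mathrm{II}_1$ factor $M$. Let $\widetilde M\supseteq M$ be generated by $M$ and a free circular family $(\bc_n)_{n\ge1}$ that is free from $M$. Since $U(M)$ is closed in $L^2(M)$, we may put
\[
\Omega=\{x\in L^2(M):\norm x_2\le1\}\setminus U(M),\qquad r=r(x)=\tfrac14\dist(x,U(M))\in(0,\tfrac12]\quad(x\in\Omega).
\]
Choose $\xi_1,\xi_2,\ldots\in M$ forming an orthonormal basis of $L^2(M)$ as a real Hilbert space. Let $E_n$ be the real span of $\xi_1,\dots,\xi_n$.

The first step assigns to $x$ a finitely supported approximation $z$ and a sequence of weights $a$ that begins no earlier than $z$ ends.

\begin{lem}\label{lem: tail}
There are maps $z:\Omega\to\bigcup_nE_n$ and $a=(a_n):\Omega\to\ell^2$, with $a_n\ge0$, having the following properties.
\begin{enumerate}[(1)]
\item $\norm{z-x}_2\le4r$ and $r\le\norm a\le3r$.
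\item Along every $1$-Lipschitz path in $\Omega$, the maps $z$ and $a$ are Lipschitz into $L^2(M)$ and $\ell^2$, with a universal constant.
\item If $a_n(x)\ne0$, then $r(x)\ge2^{-n-2}$, $\sum_{i>n}a_i(x)^2\ge4^{-n-2}$, and $z$ takes values in $E_n$ near $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=\sum x_n\xi_n$, and put $\alpha_n=(x_n^2+4^{-n})^{1/2}$ and $\sigma_n=(\sum_{i\ge n}\alpha_i^2)^{1/2}$. Let $\psi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be affine on $[1,2]$. Define
\[
z=\sum_n\Bigl(1-\psi\Bigl(\frac{\sigma_n}{2r}\Bigr)\Bigr)x_n\xi_n,\qquad a_n=\psi\Bigl(\frac{\sigma_{n+1}}r\Bigr)\min(\alpha_n,r).
\]
The sets $I=\{n:\sigma_n\le4r\}$ and $J=\{n:\sigma_{n+1}\le2r\}$ are final segments of $\N$, so
\begin{equation}\label{eq: tails}
\sum_{n\in I}x_n^2\le16r^2,\qquad\sum_{n\in J}\min(\alpha_n,r)^2\le r^2+4r^2.
\end{equation}
This gives the upper bounds in (1). Next we claim that, for every $n$,
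\begin{equation}\label{eq: lower tail}
\sum_{i\ge n}a_i^2\ge\min(\sigma_n,r)^2.
\end{equation}
If $\sigma_n\le r$, then $a_i=\alpha_i$ for all $i\ge n$. Otherwise, let $m\ge n$ be the last index with $\sigma_m>r$. Then $\sum_{i\ge m}a_i^2=\min(\alpha_m,r)^2+\sigma_{m+1}^2\ge r^2$. This proves \eqref{eq: lower tail}, and (1) follows since $\sigma_1\ge1/2\ge r$.

If $a_n\ne0$, then $2^{-n-1}\le\sigma_{n+1}<2r$. The condition $\sigma_{n+1}<2r$ is open and forces $z\in E_n$. With \eqref{eq: lower tail}, this proves (3).

Along a $1$-Lipschitz path, the coordinates $z_n$ and $a_n$ are locally Lipschitz. Almost everywhere we have $|\dot r|,|\dot\sigma_n|\le1$ and $|\ddt\min(\alpha_n,r)|\le|\dot x_n|+\min(\alpha_n,r)/r$. Therefore
\[
|\dot z_n|\lesssim|\dot x_n|+1_I(n)\frac{|x_n|}r,\qquad|\dot a_n|\lesssim|\dot x_n|+1_J(n)\frac{\min(\alpha_n,r)}r.
\]
By \eqref{eq: tails}, both sequences have universally bounded $\ell^2$-norm. Integration gives (2).
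\end{proof}

A \emph{regular point} will mean a $1$-Lipschitz path in $\Omega$, defined on an open interval, together with a time at which $r$, $z$ and $a$ are differentiable along the path. Almost every time on such a path is regular. Constant paths are allowed, so estimates at regular points that involve no derivatives hold on all of $\Omega$. By (1) and (3), $z$ locally takes values in a finite-dimensional subspace of $M$. Hence the operators defined below are locally Lipschitz along these paths, and differentiable at regular points, in operator norm.

We next give $z$ a kernel of trace at least a constant times $r^2$, and make most of its other singular values very large. Fix once and for all a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-1/4,1/4]$ and vanishes outside $(-1/2,1/2)$. Choose $0\le k\le1$ in $M$ with $\tau(1_{[0,s]}(k))=s^2$ for $s\in[0,1]$. Define
\[
y=2z(1+z^*z)^{-1}\bigl(1-\chi(k/r)\bigr),\qquad A=y\,\bigl(\chi(|y|)+r\bigr)^{-6},\qquad b=a/r^2.
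\]

We record some estimates at a regular point. Choose $u\in U(M)$ with $\norm{x-u}_2\le5r$. The odd function $f(s)=2s/(1+s^2)$ is $2$-Lipschitz and bounded by $1$, and it satisfies $f\ang z=2z(1+z^*z)^{-1}$ and $f\ang u=u$. The operators $\chi(k/r)$ and $r\,\ddt\chi(k/r)$ are universally bounded and supported on a projection of trace $r^2/4$. So Fact \ref{fact: calculus} and Lemma \ref{lem: tail} give
\begin{equation}\label{eq: y}
\norm y\le1,\quad\norm{y-u}_2\lesssim r,\quad\norm{\dot y}_2\lesssim1,\quad r^{-1}\le\norm b\le3r^{-1},\quad\norm{\dot b}\lesssim r^{-2}.
\end{equation}
Let $q=1_{[0,1/2]}(|y|)$. We have $\norm{(y-u)q}_2\ge\frac12\norm q_2$ and $y\,1_{[0,r/4]}(k)=0$. Therefore
\begin{equation}\label{eq: A}
\tau(q)\lesssim r^2,\qquad|A|(1-q)\ge\tfrac12r^{-6}(1-q),\qquad\tau\bigl(1_{\{0\}}(|A|)\bigr)\ge r^2/16.
\end{equation}

The second step is to analyze $A+\bc(b)$. It rests on the following identity, obtained by differentiating Fact \ref{fact: subordination} twice. In the direction $H=1$, $b'=0$, this is the computation of the Brown measure density in \cite{Zhong}.

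\begin{lem}\label{lem: formula}
Let the pair $W,H$ be free from the pair $\bc(b),\bc(b')$, where $b,b'\in\ell^2$ are real and $v=\norm b^2>0$. For $\eta>0$, let $w$ solve \eqref{eq: w}, and put $Q=(W^*W+w^2)^{-1}$, $\rho=w\tau(Q)$ and $\beta=\ang{b,b'}$. Then
\begin{equation}\label{eq: formula}
g_\eta\bigl(W+\bc(b),H+\bc(b')\bigr)=g_w(W,H)+\rho^2\Bigl(\norm{b'}^2-\frac{2\beta^2}v\Bigr)+\frac{2\,|\rho\beta/v-w\,\tau(Q^2W^*H)|^2}{2w^2\tau(Q^2)+\eta/(vw)}.
\end{equation}
\end{lem}

\begin{proof}
For small $\zeta\in\C$ and $s>0$, let
\[
\Phi(\zeta,s)=L_s(W+\zeta H)-\frac{(s-\eta)^2}{\norm{b+\zeta b'}^2}.
\]
The equation $\partial_s\Phi=0$ is \eqref{eq: w} for $W+\zeta H$ and the variance $\norm{b+\zeta b'}^2$. Call its solution $w(\zeta)$. By Fact \ref{fact: subordination},
\[
L_\eta\bigl(W+\bc(b)+\zeta(H+\bc(b'))\bigr)=\Phi(\zeta,w(\zeta)).
\]
Using \eqref{eq: Levi}, \eqref{eq: w} and $w-\eta=v\rho$, we compute at $(0,w)$ that
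\begin{align*}
\Phi_{\zeta\bar\zeta}&=g_w(W,H)+\rho^2\bigl(\norm{b'}^2-2\beta^2/v\bigr),\\
\Phi_{\zeta s}&=2\rho\beta/v-2w\,\tau(Q^2W^*H),\\
\Phi_{ss}&=2\tau(Q)-4w^2\tau(Q^2)-2/v=-4w^2\tau(Q^2)-2\eta/(vw)<0.
\end{align*}
By implicit differentiation, $\partial_\zeta\partial_{\bar\zeta}[\Phi(\zeta,w(\zeta))]=\Phi_{\zeta\bar\zeta}-|\Phi_{\zeta s}|^2/\Phi_{ss}$. Now apply \eqref{eq: Levi}.
\end{proof}

We approximate the sign function by $\theta_\eta(s)=\frac2\pi\arctan(s/\eta)$.

\begin{lem}\label{lem: model}
There are universal constants $\Lambda,C_0\ge1$ such that $Y=A+\bc(b)$ satisfies the following at every regular point, for all $0<\eta\le\Lambda$.
\begin{enumerate}[(1)]
\item $r^{-1}\norm{\theta_\Lambda\ang Y-y}_2\le C_0$.
\item $\norm{\ddt\theta_\Lambda\ang Y}_2\le C_0$.
\item $C_0^{-1}\le r^{-2}\rho_\eta(Y)\le C_0$.
\item $g_\eta(Y,\dot Y)\le C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
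Let $\phi=\phi(s,r)=\chi(s)+r$ and $D=\phi(\hat y,r)$. Since $\chi$ is even, $D=\operatorname{diag}(D_1,D_2)$ with $D_1,D_2\in M$. By \eqref{eq: y} and \eqref{eq: A}, we have $\norm D\le3/2$, $\norm D_2\lesssim r$ and $\norm{\dot D}_2\lesssim1$. The self-adjoint matrix $T=D\,\widehat{\bc(b)}\,D$ has zero diagonal and upper right entry $D_1\bc(b)D_2$. Hence Fact \ref{fact: circular}, the product rule and \eqref{eq: y} give
\begin{equation}\label{eq: T}
\norm T\lesssim1,\qquad\norm T_2\lesssim r,\qquad\norm{\dot T}_2\lesssim1.
\end{equation}

For $\lambda\ge1/4$, put $\kappa_\lambda(s,r)=\phi^4/(s-i\lambda\phi^6)$ and $K_\lambda=\kappa_\lambda(\hat y,r)$. Either $|s|\ge1/4$ or $\phi\ge1$, so $|s-i\lambda\phi^6|\gtrsim1+\lambda\phi^6$. It follows that
\[
|\kappa_\lambda|\lesssim\frac{\phi^4}{1+\lambda\phi^6}\le\lambda^{-2/3},\qquad|\nabla\kappa_\lambda|\lesssim\frac{\phi^3}{1+\lambda\phi^6}\le\lambda^{-1/2},
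\]
and thus
\begin{equation}\label{eq: K}
\norm{K_\lambda}\lesssim\lambda^{-2/3},\qquad\norm{\dot K_\lambda}_2\lesssim\lambda^{-1/2}.
\end{equation}
Choose a universal $\Lambda\ge1$ such that $\norm{K_\lambda T}\le1/2$ for $\lambda\ge\Lambda$.

We first prove (1) and (2). Since $\hat A=\hat yD^{-6}$, we have $(\hat A-i\lambda)^{-1}=DK_\lambda D$ and $\hat Y-i\lambda=D^{-1}(K_\lambda^{-1}+T)D^{-1}$. For $\lambda\ge\Lambda$, this gives
\[
B_\lambda:=(\hat Y-i\lambda)^{-1}-(\hat A-i\lambda)^{-1}=-D(1+K_\lambda T)^{-1}K_\lambda TK_\lambda D.
\]
By \eqref{eq: T} and \eqref{eq: K}, $\norm{B_\lambda}_2\lesssim r\lambda^{-4/3}$. In the product rule, estimate the differentiated factor in $2$-norm and the others in operator norm. This gives $\norm{\dot B_\lambda}_2\lesssim\lambda^{-7/6}$. Now
\[
\theta_\Lambda(\hat Y)-\theta_\Lambda(\hat A)=\frac2\pi\int_\Lambda^\infty\operatorname{Re}B_\lambda\,d\lambda.
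\]
We may differentiate under the integral, because the difference quotients of the resolvents at a given regular point are $O(\lambda^{-2})$. So the left side has $2$-norm $\lesssim r$, and its derivative has $2$-norm $\lesssim1$.

On the other hand, $\theta_\Lambda(\hat A)=\vartheta(\hat y,r)$, where $\vartheta(s,r)=\frac2\pi\arg(\Lambda\phi^6+is)$. This function is smooth on $[-1,1]\times[0,1/2]$, including at $r=0$. Also $\vartheta(\pm1,0)=\pm1$, so $\vartheta(\hat u,0)=\hat u$. By Fact \ref{fact: calculus} and \eqref{eq: y}, we get $\norm{\theta_\Lambda(\hat A)-\hat y}_2\lesssim r$ and $\norm{\ddt\theta_\Lambda(\hat A)}_2\lesssim1$. This proves (1) and (2).

For (3) and (4), use the notation of Lemma \ref{lem: formula} with $W=A$, $H=\dot A$ and $b'=\dot b$. By \eqref{eq: w}, \eqref{eq: y} and \eqref{eq: A}, we have $1\ge v\tau(Q)\ge1/(16w^2)$, so $w\ge1/4$. Since $w/(s^2+w^2)\le1/(2s)$ for $s>0$, \eqref{eq: A} also gives
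\[
\rho\le\tau(q)/w+r^6\lesssim r^2.
\]
Hence $w=\eta+v\rho\lesssim1$. Using the kernel of $A$ for the lower bounds, we conclude that
\[
w\asymp1,\qquad\rho\asymp\tau(Q)\asymp\tau(Q^2)\asymp r^2.
\]
Since $\rho_\eta(Y)=\rho$, this proves (3).

It remains to bound the three terms of \eqref{eq: formula}. By \eqref{eq: g} and \eqref{eq: K}, with $w$ held fixed in the derivative,
\[
g_w(A,\dot A)=w^2\norm{\ddt(DK_wD)}_2^2\lesssim1.
\]
The second term is at most $\rho^2\norm{\dot b}^2\lesssim1$. In the third term, the denominator is $\gtrsim r^2$, and $\rho|\beta|/v\le\rho\norm{\dot b}/\norm b\lesssim r$. Finally, let $Q_*=(AA^*+w^2)^{-1}$. Since $A^*Q_*^{1/2}=Q^{1/2}A^*$ is a contraction,
\[
|\tau(Q^2A^*\dot A)|=\bigl|\tau\bigl(Q^{1/2}\cdot Q^{1/2}A^*\cdot Q_*^{1/2}\dot AQ^{1/2}\bigr)\bigr|\le\tau(Q)^{1/2}\,w^{-1}g_w(A,\dot A)^{1/2}\lesssim r.
\]
Thus the third term is bounded as well, and (4) follows.
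\end{proof}

The third step moves the perturbation into $M$. Approximate freeness by itself says nothing about $\rho_\eta$ and $g_\eta$ uniformly as $\eta\to0$. We get uniformity from the remaining circular elements, which let us compute these quantities at a scale $w$ that stays away from $0$.

\begin{lem}\label{lem: replacement}
There are $c_1,c_2,\ldots\in M$, with $\norm{c_n}\le2$ and $|\tau(c_i^*c_n)|\le4^{-n}$ for $i<n$, such that for every $n\ge0$ the operator
\[
Y_n=A+\sum_{i\le n}b_ic_i+\sum_{i>n}b_i\bc_i
\]
satisfies the conclusions of Lemma \ref{lem: model} with $2C_0$ in place of $C_0$.
\end{lem}

\begin{proof}
We choose $c_n$ inductively so that each of the four quantities in Lemma \ref{lem: model} changes by at most $2^{-n-1}/C_0$ on passing from $Y_{n-1}$ to $Y_n$, at all regular points and for all $\eta\in(0,\Lambda]$. The total change is then at most $1/(2C_0)$, which suffices.

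Suppose $c_1,\dots,c_{n-1}$ have been chosen, and let $c^{(j)}$ be as in Fact \ref{fact: sequence}. We claim that $c_n=c^{(j)}$ works for all large $j$. Certainly $\tau(c_i^*c^{(j)})\to0$ for $i<n$. If the claim fails, then for infinitely many $j$ there are a regular point and a value of $\eta$ at which one of the quantities changes by more than $2^{-n-1}/C_0$. We evaluate everything at these points and suppress the dependence on $j$.

We must have $b_n\ne0$. Otherwise $\dot b_n=0$ as well, because $b_n\ge0$ along the path, and nothing changes. Let $b_{>n}$ denote $b$ with its first $n$ coordinates set to zero. By Lemma \ref{lem: tail}, $r\ge2^{-n-2}$, the elements $z,\dot z$ lie in a bounded subset of $E_n$, the vectors $b,\dot b$ are bounded, and
\[
v:=\norm{b_{>n}}^2\ge4^{-n-2}.
\]
Pass to a subsequence along which $\eta$, $r$, $\dot r$, $z$, $\dot z$, the first $n$ coordinates of $b$ and $\dot b$, and the Gram matrix of $b_{>n}$ and $\dot b_{>n}$ all converge. The limit of $\eta$ may be $0$. By Fact \ref{fact: calculus}, the operators $y$, $A$ and $\dot A$ converge in operator norm in $M$. Put
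\[
W=A+\sum_{i<n}b_ic_i+b_n\bc_n,\qquad W'=A+\sum_{i<n}b_ic_i+b_nc^{(j)}.
\]
The triples $(y,W,\dot W)$ and $(y,W',\dot W')$ are uniformly bounded and have the same limit in $*$-distribution. Both are free from $(\bc_i)_{i>n}$, and
\[
Y_{n-1}=W+\bc(b_{>n}),\qquad Y_n=W'+\bc(b_{>n}).
\]
So $(y,Y_{n-1},\dot Y_{n-1})$ and $(y,Y_n,\dot Y_n)$ are also uniformly bounded with a common limit in $*$-distribution. By polynomial approximation and Fact \ref{fact: calculus}, the changes in quantities (1) and (2) tend to $0$.

Let $w$ and $w'$ solve \eqref{eq: w} for $W$ and $W'$ respectively. By Fact \ref{fact: subordination}, $w=\eta+v\rho_\eta(Y_{n-1})$. The induction hypothesis for (3) therefore keeps $w$ in a compact subset of $(0,\infty)$, and we may assume $w\to w_\infty>0$. The left sides of \eqref{eq: w} for $W$ and $W'$ are decreasing functions on $(0,\infty)$. They converge locally uniformly to the same strictly decreasing function, which equals $1$ at $w_\infty$. Hence $w'\to w_\infty$ too.

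It follows that $\rho_\eta(Y_{n-1})=\rho_w(W)$ and $\rho_\eta(Y_n)=\rho_{w'}(W')$ have the same limit. Apply Lemma \ref{lem: formula} to $(W,\dot W)$ and to $(W',\dot W')$, with the vectors $b_{>n}$ and $\dot b_{>n}$. Every expression on the right of \eqref{eq: formula} has the same limit in the two cases, and the denominators have positive limits. So the changes in quantities (3) and (4) also tend to $0$, a contradiction.
\end{proof}

To add up the contributions of the different scales, we need one scalar inequality.

\begin{lem}\label{lem: scalar}
Let $\eta_j=2^{-j}\Lambda$ and $\eps=\eta_m$, where $m\ge0$. Then for all $s,s'\in\R$,
\[
\theta_\eps[s,s']^2\lesssim\theta_\Lambda[s,s']^2+\sum_{j=0}^m\frac{\eta_j^2}{(s^2+\eta_j^2)(s'^2+\eta_j^2)}.
\]
\end{lem}

\begin{proof}
By symmetry and oddness we may assume $s\ge|s'|$. Suppose first that $s\le\Lambda$, and put $\lambda=\max(s,\eps)$. Then $0\le\theta_\eps[s,s']\le4/\lambda$. Indeed, use $\theta_\eps'\le1/\eps$ if $s\le\eps$. If $s>\eps$, use $|\theta_\eps|\le1$ when $s'\le s/2$, and use $\theta_\eps'\le1/s$ on $[s/2,s]$ otherwise. Some $j\le m$ has $\lambda\le\eta_j\le2\lambda$, and the corresponding summand is at least $1/(16\lambda^2)$.

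Now suppose $s>\Lambda$. If $s'\ge\Lambda/2$, use the inequality $\theta_\eps'\le5\theta_\Lambda'$ on $[\Lambda/2,\infty)$. If $s'<\Lambda/2$, then $\theta_\Lambda(s)-\theta_\Lambda(s')\ge\theta_1(1)-\theta_1(1/2)>0$, whereas $\theta_\eps(s)-\theta_\eps(s')\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Let $Y_n=Y_n(x)$ be as in Lemma \ref{lem: replacement}. The kernel projection of $Y_n$ has trace at most $\eta\rho_\eta(Y_n)$, which tends to $0$ with $\eta$. Since $\widetilde M$ is finite, the polar part $R_n(x)$ of $Y_n(x)$ is therefore unitary. For $s>0$ we have $0\le1-\theta_\eps(s)\le\eps/\sqrt{s^2+\eps^2}$, and hence
\begin{equation}\label{eq: polar}
\norm{R_n(x)-\theta_\eps\ang{Y_n(x)}}_2^2\le\eps\rho_\eps(Y_n)\lesssim\eps r^2\qquad(0<\eps\le\Lambda).
\end{equation}

The Gram matrix of $(c_i)$ has bounded diagonal and summable off-diagonal entries, so it is bounded on $\ell^2$. Thus $Y_n(x)$ and $A+\sum_{i\le n}b_ic_i\in M$ converge in $2$-norm to a common limit. The map $Y\mapsto\theta_\eps\ang Y$ is Lipschitz in $2$-norm and preserves $M$. So for each $\eps$, the sequence $\theta_\eps\ang{Y_n(x)}$ converges to an element of $L^2(M)$. Since \eqref{eq: polar} is uniform in $n$, the limit
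\[
R(x)=\lim_{n\to\infty}R_n(x)
\]
exists and lies in $U(\widetilde M)\cap L^2(M)=U(M)$. Combining \eqref{eq: polar} for $\eps=\Lambda$ with estimate (1) for $Y_n$ and \eqref{eq: y}, we obtain
\begin{equation}\label{eq: displacement}
\norm{R(x)-x}_2\lesssim\dist(x,U(M)).
\end{equation}
Set $R(u)=u$ for $u\in U(M)$. Then $R$ is defined, and satisfies \eqref{eq: displacement}, on the closed unit ball of $L^2(M)$.

Let $x\ne x'$ be in this ball and put $\delta=\norm{x-x'}_2$. If the segment from $x$ to $x'$ meets $U(M)$, then \eqref{eq: displacement} gives $\norm{R(x)-R(x')}_2\lesssim\delta\le\omega(\delta)$. Otherwise the segment lies in $\Omega$, and we traverse it at unit speed. Let $\eps=2^{-m}\Lambda$. By Fact \ref{fact: calculus}, Lemma \ref{lem: scalar}, \eqref{eq: g} and Lemma \ref{lem: replacement}, at almost every time
\[
\norm{\ddt\theta_\eps\ang{Y_n}}_2^2\lesssim\norm{\ddt\theta_\Lambda\ang{Y_n}}_2^2+\sum_{j=0}^mg_{\eta_j}(Y_n,\dot Y_n)\lesssim m+1.
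\]
Integrate along the segment, use \eqref{eq: polar} at both ends, and let $n\to\infty$. The result is
\[
\norm{R(x)-R(x')}_2\lesssim2^{-m/2}+\delta\sqrt{m+1}.
\]
Taking the least $m\ge0$ with $2^{-m}\le\delta^2$ gives $\norm{R(x)-R(x')}_2\lesssim\omega(\delta)$.

Finally, extend $R$ to $L^2(M)$ by composing with the nearest point projection onto the unit ball, which is $1$-Lipschitz and fixes $U(M)$. The estimate for $h$ follows because $\omega$ is increasing and $\omega(2\delta)\le2\omega(\delta)$.
\end{proof}

\section{Proof of optimality}

In this section $(M,\tau)$ is any tracial von Neumann algebra. Let $\arg:S^1\to(-\pi,\pi)$ be the principal argument, with the convention $\arg(-1)=0$. For $u\in U(M)$, put
\[
\ell(u)=\tau(\arg u),\qquad\mu(u)=\tau\bigl(1_{(1/4,\infty)}(|u-1|)\bigr).
\]
Then $\ell(u^*)=-\ell(u)$ and $\mu(u^*)=\mu(u)$. The function $\ell$ is additive near $1$ in operator norm, as in \cite{ASS,dlHS}. We first show that $\mu$ controls its failure to be additive in general.

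\begin{lem}\label{lem: square}
If $u_1,\dots,u_4\in U(M)$ and $u_1u_2u_3u_4=1$, then $|\sum_j\ell(u_j)|\le2\pi\sum_j\mu(u_j)$.
\end{lem}

\begin{proof}
Let $x_j=(\arg u_j)1_{[0,1/4]}(|u_j-1|)$, so that $|\ell(u_j)-\tau(x_j)|\le\pi\mu(u_j)$. The path $v(s)=e^{isx_1}\cdots e^{isx_4}$ satisfies $\norm{v(s)-1}\le1$ for $s\in[0,1]$. Its spectrum therefore avoids $-1$, and
\[
\tfrac d{ds}\ell(v(s))=-i\,\tau(v(s)^*v'(s))=\sum_j\tau(x_j).
\]
So $\ell(v(1))=\sum_j\tau(x_j)$. The support of $e^{ix_j}-u_j$ has trace at most $\mu(u_j)$. By telescoping, the support of $v(1)-1=v(1)-u_1u_2u_3u_4$ has trace at most $\sum_j\mu(u_j)$. Hence $|\ell(v(1))|\le\pi\sum_j\mu(u_j)$, and the lemma follows.
\end{proof}

To compare different scales, we use the functional
\[
N_\lambda(x)=\tau\bigl((|x|-\lambda)_+\bigr)=\inf\{\norm{x-x'}_1:\norm{x'}\le\lambda\}.
\]
To check the equality, write $x=u|x|$. One inequality comes from taking $x'=u\min(|x|,\lambda)$, and the other from pairing $x-x'$ with $u1_{(\lambda,\infty)}(|x|)$. The second description shows that
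\begin{equation}\label{eq: subadditive}
N_{\lambda+\lambda'}(x+x')\le N_\lambda(x)+N_{\lambda'}(x').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Put $F(s,t)=h(t,e^{2\pi is})$, and extend $F$ to the cylinder $(\R/\Z)\times[-1,2]$ so that it is independent of $t$ for $t\le0$ and for $t\ge1$. Let $n=2^m$ be the least power of $2$ with $2\pi/n\le\delta$. Then $8\le n\le4\pi/\delta$. The \emph{fine grid} is the square grid on the cylinder with vertices in $\frac1n\Z^2$. It has at most $7n^2$ edges. For an oriented edge $E$ from $P$ to $P'$, in this or any other grid, write
\[
\Delta_E=F(P')-F(P),\qquad u_E=F(P)^*F(P').
\]
Note that $|u_E-1|=|\Delta_E|$, and that $\norm{\Delta_e}_p\le m_p(\delta)$ for each fine edge $e$.

Fix $q\in\{1,2,4,\dots,n/4\}$. The fine grid contains $q^2$ translates of the square grid of mesh $q/n$, which we call \emph{coarse grids}. In each coarse grid, the bottom circle lies in $\{t\le0\}$ and the top circle lies in $\{t\ge1\}$. So the sum of $\ell(u_E)$ is $2\pi$ along the bottom circle and $0$ along the top circle. The product of the $u_E$ around each square is $1$. If we sum $\ell(u_E)$ around all the squares, the interior edges cancel. Each edge borders at most two squares, so Lemma \ref{lem: square} gives
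\begin{equation}\label{eq: one scale}
\sum_E\mu(u_E)\ge\tfrac12,
\end{equation}
where the sum is over the edges of the coarse grid. For $q=1$, Chebyshev's inequality now yields $\frac12\le7n^2\,4^p\,m_p(\delta)^p$. This proves the assertion for $p>2$.

For $p=2$ we use all values of $q$. A coarse edge $E$ consists of $q$ fine edges $e$, so by \eqref{eq: subadditive},
\[
\mu(u_E)\le8N_{1/8}(\Delta_E)\le8\sum_{e\subseteq E}N_{1/(8q)}(\Delta_e).
\]
Each fine edge lies on at most $q$ of the $q^2$ coarse grids. Averaging \eqref{eq: one scale} over these grids therefore gives
\[
\frac1{16}\le\frac1q\sum_eN_{1/(8q)}(\Delta_e),
\]
where the sum is now over all fine edges. Add these inequalities for the $m-1$ values of $q$. Since $q$ runs through powers of $2$, for every $s\ge0$ we have
\[
\sum_q\frac1q\Bigl(s-\frac1{8q}\Bigr)_+\le s\sum_{q:\,1/q<8s}\frac1q\le16s^2.
\]
We conclude that
\[
\frac{m-1}{16}\le16\sum_e\norm{\Delta_e}_2^2\le112\,n^2\,m_2(\delta)^2.
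\]
Hence $m_2(\delta)\gtrsim\sqrt{m-1}/n\gtrsim\omega(\delta)$.
\end{proof}

\end{document}
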